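\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Transport through Dirty Luttinger Liquids beyond the Born Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The resistance of a disordered Luttinger-liquid wire attached to leads is studied at arbitrary interaction strength and to all orders in the ratio of the wire length to the mean free path. The wire is taken to be much longer than the thermal length. It is shown that the disorder-induced resistance lies between the Born value and the Born value divided by a constant. This constant is found in closed form and depends only on the interaction in the wire. The temperature exponent known from first-order perturbation theory therefore holds from the ballistic to the diffusive regime, whatever the leads. The Born value itself is not exact, but for electrons with isotropic spin and any repulsion the two bounds differ by less than 2\%. For spinless electrons the result requires weak localization to be negligible.
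\end{abstract}

\maketitle

The dc conductance of a clean single-channel wire attached to Fermi-liquid leads carries no information about the interactions in the wire \cite{clean}. Impurities change this. Maslov \cite{maslov} showed that the correction due to weak disorder is a power of temperature, with an exponent fixed by the Luttinger parameter $K_{\rm W}$ of the wire and independent of the parameter $K_{\rm L}$ of the leads. Later work covered isolated barriers, the vicinity of the contacts, spin, and mesoscopic fluctuations \cite{furusaki,safi}. This power law underlies the interpretation of the experiment of Ref.~\cite{tarucha}, which gave $K_{\rm W}\approx0.7$.

These results for a dirty wire are of first order in $L/\ell_T$, where $L$ is the wire length and $\ell_T$ is the temperature-dependent mean free path. For longer wires it is customary to use Ohm's law with the Born, or memory-function, resistivity \cite{born,ogata}. That step is not controlled, because the clean liquid has infinitely many conserved quantities and the approximation keeps only one. For an infinite system, Jung and Rosch \cite{jung} showed under a regularity assumption that it overestimates the resistivity. They also noted that no Boltzmann-type theory was available for a Luttinger liquid with a $\cos\phi$ perturbation. Kinetic equations and localization corrections have been worked out for weak interaction \cite{gornyi,yashenkin,bagrets}. At general $K_{\rm W}$, I know of no bound in the opposite direction, so the size of the error, and even the exponent, are left undetermined.

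In this paper I construct the missing kinetic equation and prove that the resistance $R$ obtained from it obeys
\begin{equation}
\frac{1}{K_{\rm L}}+\frac{L}{A\,\ell_T}\;\le\;\frac{ne^2}{h}\,R\;\le\;\frac{1}{K_{\rm L}}+\frac{L}{\ell_T}
\label{main}
\end{equation}
for every value of $L/\ell_T$ and for $0<K_{\rm W}<2$. Here $n=1$ for spinless electrons and $n=2$ for electrons with spin. The constant $A$, given by Eqs.~(\ref{A1}) and (\ref{A2}), depends neither on temperature nor on the leads. The kinetic equation sums the leading terms in $L_T/L$ at each order in $L/\ell_T$, where $L_T=\hbar v/T$ is the thermal length. For electrons with spin it contains all such terms. For spinless electrons it omits the weak-localization terms.

Both inequalities have a simple origin. A slice of the dirty wire leaves the right- and left-moving fields in nonthermal states, which the clean liquid cannot relax. The Born formula ignores this and describes the current by a shift of the equilibrium state. The actual state adjusts itself so as to dissipate less, which gives the upper bound. It cannot escape scattering altogether, because the current is encoded in the same correlation function that sets the scattering rate. A sum rule expresses this fact and gives the lower bound. The use of entropy production is standard in kinetic theory \cite{ziman}, as is the search for complementary bounds \cite{jensen}. The sum rule is what makes them available in the absence of quasiparticles.

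I use the model of Ref.~\cite{maslov} and set $\hbar=e=k_B=1$, $\beta=1/T$. The charge sector has the Lagrangian
\begin{equation}
\frac{n}{8\pi}\int\frac{dx}{K(x)}\Big[\frac{(\partial_t\phi)^2}{v(x)}-v(x)(\partial_x\phi)^2\Big],
\end{equation}
and the current is $n\,\partial_t\phi/2\pi$. The wire occupies $0<x<L$, and the contacts are clean, either abrupt or smooth. The $2k_F$ backscattering is
\begin{equation}
H_{\rm i}=\sum_{\sigma=1}^{n}\int_0^L dx\,\big[\xi(x)\,e^{i\phi}B_\sigma+{\rm H.c.}\big],
\end{equation}
where $\xi$ is a static complex Gaussian field with $\overline{\xi(x)\xi^*(x')}=D\,\delta(x-x')$ and $\overline{\xi\xi}=0$. For $n=2$ the factor $B_\sigma=e^{\pm i\phi_{\rm s}}$ belongs to a Gaussian spin sector with velocity $v_{\rm s}\ne v$ and Luttinger parameter $b$; isotropic spin corresponds to $b=1$. For $n=1$, I put $B=1$ and $b=0$. By $1/R$ I mean the disorder-averaged linear conductance.

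In the wire $\phi=\phi_+(t-x/v)+\phi_-(t+x/v)$. At a given cross section, the operators $V_\pm=e^{i\phi_\pm}$ and $B_\sigma$ have the thermal correlators
\begin{equation}
\begin{gathered}
\langle V_\pm^\dagger(t)V_\pm(0)\rangle=c_\kappa(t),\qquad
\langle B_\sigma^\dagger(t)B_{\sigma'}(0)\rangle=\delta_{\sigma\sigma'}c_b(t),\\
c_\nu(t)=\Big[\frac{\pi T}{i\omega_{\rm F}\sinh\pi T(t-i0)}\Big]^{\nu}.
\end{gathered}
\end{equation}
Here $\kappa=K_{\rm W}/n$ and $\omega_{\rm F}$ is the cutoff. The backscattering operator has dimension $\Delta=\kappa+b/2$. I shall also need
\begin{equation}
s_\nu(y)=\int d\tau\,\frac{e^{iy\tau}}{\cosh^\nu\tau}
=\frac{2^{\nu-1}}{\Gamma(\nu)}\Big|\Gamma\Big(\frac{\nu+iy}{2}\Big)\Big|^2 .
\label{snu}
\end{equation}
These functions are even and positive. With the notation $\int_y=\int dy/2\pi$, the convolution of $s_\nu$ and $s_{\nu'}$ is $s_{\nu+\nu'}$.

The first task is to find which terms of the disorder expansion survive for $L\gg L_T$. The Keldysh term of order $D^m$ contains $2m$ vertices of charge $q=\pm1$. Averaging groups them into $m$ pairs of opposite charge, located at the ``impurities'' $x_1,\dots,x_m$. Apart from a phase, the integrand is $e^{-W/2}$, where $W$ is the variance of the total phase of the vertices. At separations large compared with $1/T$, each chiral field contributes to $W$ a term proportional to $T\int q^2(\zeta)\,d\zeta$. Here $\zeta=t\mp x/v$ labels the light rays of that field, and $q(\zeta)$ is the net charge on all earlier rays. Plasmon reflection at the contacts, with amplitude $\gamma$, changes $W$ by a bounded factor only. Indeed, at each frequency it multiplies the covariance of the fields by a matrix with eigenvalues between $(1-|\gamma|)/(1+|\gamma|)$ and the inverse of this number.

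It follows that in each family of rays every vertex must have a partner of opposite charge on its own ray, to within $1/T$. A group of vertices that is neutral on every ray depends only on the field derivatives near those rays. Two such groups commute and are uncorrelated unless they share a ray, possibly after reflections that cost a factor $\gamma$ each. Groups not linked in this way to the measuring point cancel by unitarity. The positions therefore fix all the times, and the term is at most of order $(DL)^m$. Each relation imposed on $x_1,\dots,x_m$ costs a factor $L_T/L$.

The partners along right- and left-going rays form closed polygons, around which the charges alternate. Adding the time differences around a polygon gives $\sum_k q_kx_k=0$. This imposes no relation only if the polygon contains both vertices of every impurity that it visits. In that case the time between the two vertices of an impurity is $(2/v)\sum_j\epsilon_jx_j$, with $\epsilon_j=0,\pm1$. For $n=2$, the same argument applied to the spin rays gives $(2/v_{\rm s})\sum_j\epsilon'_jx_j$ for the same time. Since $v_{\rm s}\neq v$, the two expressions agree at generic positions only if both vanish. Each impurity thus acts as a single neutral event, local in time.

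For $n=1$ there is no second condition, and polygons with nonzero time differences appear starting from $m=3$. These are the weak-localization terms. They are removed by any dephasing that acts over a length between $L_T$ and $\ell_T$, and for weak interaction their sum is known to be small when $\ell_T\gg L_T/(1-K_{\rm W})^2$ \cite{gornyi}. For spinless electrons I assume that they can be dropped, which is the usual definition of the Drude regime.

Finally, a closed loop of rays through several events imposes a relation on their positions, since each corner enters with the difference of two distinct inverse velocities. Only trees are left. In a tree, the fields that enter an event have independent histories. The leading terms are therefore generated by letting independent chiral fields enter each slice of the wire and scatter there to second order in $\xi$.

To write this rule as an equation, regard each chiral field at the cross section $x$ as a function of time. Its stationary state, to first order in the bias, is $w_0[1+\beta\Phi_\pm(x)]$, where $w_0$ is the thermal state. The Hermitian operator $\Phi_\pm$ is extensive: it is the integral, over a long time $t_0$, of a short-ranged functional of $\partial_t\phi_\pm$ with zero mean. Such operators commute with $w_0$. I do not assume that $\Phi_\pm$ is quadratic in either plasmons or fermions. The spin fields stay in equilibrium. To see this, note that the bias is even under $\phi_{\rm s}\to-\phi_{\rm s}$ and odd under reversal of all fields together with $\xi\to\xi^*$, while a functional of $\phi_{\rm s}$ alone transforms in the same way under both.

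For extensive operators define the scalar product
\begin{equation}
(O,O')=\frac{\beta}{t_0}\langle OO'\rangle ,
\end{equation}
where $\langle\dots\rangle$ refers to $w_0$. The mean of $O$ per unit time in the state $\Phi$ is then $(O,\Phi)$. The charges carried to the right by the two fields are $N_\pm=(n/2\pi)\int dt\,\partial_t\phi_\pm$. They commute with all extensive operators and satisfy
\begin{equation}
[N_\pm,V_\pm]=K_{\rm W}V_\pm,\qquad (N_\pm,N_\pm)=g_{\rm W}\equiv nK_{\rm W}/2\pi .
\end{equation}

The scattering matrix of a slice $dx$ is $e^{-i\Omega}$. The first-order part of $\Omega$ is $\tilde\xi Y+{\rm H.c.}$, where $\overline{|\tilde\xi|^2}=D\,dx$ and
\begin{equation}
Y=\sum_\sigma\int dt\,V_+(t)V_-(t)B_\sigma(t).
\end{equation}
The average of the second-order part is $D\,dx\,\Lambda$, with $\Lambda$ Hermitian. On passing through the slice, an observable $O=O_++O_-$ changes on average by
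\begin{equation}
D\,dx\,\Big(i[\Lambda,O]-\tfrac12[Y^\dagger,[Y,O]]-\tfrac12[Y,[Y^\dagger,O]]\Big).
\end{equation}
Both $Y$ and $\Lambda$ conserve the total energy, so they commute with $w_0$ and can be moved cyclically inside averages. Evaluating this change in the state $\Phi=\Phi_++\Phi_-$ gives the kinetic equation
\begin{equation}
\partial_x\big[(O_+,\Phi_+)-(O_-,\Phi_-)\big]=-Q(O,\Phi)-M(O,\Phi),
\label{kin}
\end{equation}
where
\begin{equation}
Q(O,\Phi)=\frac{\beta D}{t_0}\,{\rm Re}\,\langle[O,Y]^\dagger[\Phi,Y]\rangle,\qquad
M(O,\Phi)=-\frac{i\beta D}{t_0}\langle\Lambda[O,\Phi]\rangle .
\end{equation}
The form $Q$ is symmetric and non-negative. The form $M$ is antisymmetric and vanishes if either argument is $N_\pm$. Nothing else about $\Lambda$ enters the bounds.

Write $\Phi_\pm=\mu_\pm N_\pm+\Phi^\perp_\pm$, with $\Phi_\pm^\perp$ orthogonal to $N_\pm$. The current and the local electrochemical potential are
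\begin{equation}
I=g_{\rm W}(\mu_++\mu_-),\qquad \mu=(\mu_+-\mu_-)/2 .
\end{equation}
The shifted equilibrium state carrying unit current is $J=(N_++N_-)/2g_{\rm W}$, and $[J,Y]=(2\pi/n)Y$. The choice $O=N_+-N_-$ in Eq.~(\ref{kin}) shows that $I$ does not depend on $x$. The choices $O=J$ and $O=\Phi(x)$ give
\begin{align}
\partial_x\mu&=-Q(J,\Phi),\label{force}\\
\partial_x\Big[\mu I+\tfrac12\|\Phi_+^\perp\|^2-\tfrac12\|\Phi_-^\perp\|^2\Big]&=-Q(\Phi,\Phi).\label{entropy}
\end{align}
The Born approximation amounts to putting $\Phi^\perp=0$. Its resistivity is $\rho_{\rm B}=Q(J,J)\equiv2\pi/n\ell_T$. Shifting $t\to t-i\beta/2$ in $\langle Y^\dagger Y\rangle=nt_0\int dt\,c_{2\Delta}(t)$, one finds
\begin{equation}
\frac1{\ell_T}=\frac{1}{\ell}\,\frac{\sqrt\pi\,\Gamma(\Delta)}{2\Gamma(\Delta+\frac12)}
\Big[\frac{\pi T}{\omega_{\rm F}}\Big]^{2\Delta-2},\qquad
\frac1\ell\equiv\frac{4\pi^2D}{\omega_{\rm F}^2}.
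\label{ell}
\end{equation}

I now turn to the contacts. At zero frequency, $\partial_t\phi$ and $(v/K)\partial_x\phi$ are continuous across a contact, and hence so are $I$ and $\mu$. In the left lead, $I=g_{\rm L}(\mu_++\mu_-)$ with $g_{\rm L}=nK_{\rm L}/2\pi$, and $\mu_+$ equals the potential $\mu_1$ of the reservoir. Thus $\mu(0)=\mu_1-I/2g_{\rm L}$, and likewise $\mu(L)=\mu_2+I/2g_{\rm L}$. It follows that
\begin{equation}
R=\frac{1}{g_{\rm L}}+R_{\rm W},\qquad R_{\rm W}I\equiv\mu(0)-\mu(L).
\end{equation}
A contact maps its two incoming fields to its two outgoing fields by a linear canonical transformation that preserves $w_0$. It therefore preserves the scalar product and does not mix the $N$ components with the orthogonal ones. The field arriving from the lead has no orthogonal component, and discarding the field that leaves into the lead is an orthogonal projection. Consequently
\begin{equation}
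\|\Phi_+^\perp(0)\|\le\|\Phi_-^\perp(0)\|,\qquad
\|\Phi_-^\perp(L)\|\le\|\Phi_+^\perp(L)\| .
\end{equation}
Integrating Eqs.~(\ref{force}) and (\ref{entropy}) over the wire now gives
\begin{equation}
R_{\rm W}I=\int_0^Ldx\,Q(J,\Phi),\qquad
R_{\rm W}I^2\ge\int_0^Ldx\,Q(\Phi,\Phi).
\label{balance}
\end{equation}
By the Schwarz inequality,
\begin{equation}
(R_{\rm W}I)^2\le L\rho_{\rm B}\int_0^L dx\,Q(\Phi,\Phi)\le L\rho_{\rm B}R_{\rm W}I^2 .
\end{equation}
Hence $R_{\rm W}\le L\rho_{\rm B}$, which is the upper bound in Eq.~(\ref{main}). It is the counterpart, for a finite wire with leads, of the inequality of Ref.~\cite{jung}.

For the lower bound one must show that every state carrying a current $I$ dissipates at least a fixed fraction of $\rho_{\rm B}I^2$. Consider one chiral field and an extensive operator $O$, and define
\begin{equation}
\psi(\tau)=\frac{\langle V^\dagger(t-i\beta/2)\,[O,V(0)]\rangle}{c_\kappa(t-i\beta/2)},\qquad\tau=\pi Tt .
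\end{equation}
The two orderings of the vertex operators are
\begin{equation}
V^\dagger(t)V(0)=c_\kappa(t)U(t),\qquad V(0)V^\dagger(t)=c_\kappa(-t)U(t),
\end{equation}
with the same normal-ordered exponential $U(t)=1-it\,\partial_t\phi_\pm+O(t^2)$. Put $u(t)=\langle OU(t)\rangle$. The first ordering continues $u$ analytically to $-\beta<{\rm Im}\,t<0$, and the second to $0<{\rm Im}\,t<\beta$. The function is therefore analytic in the whole strip $|{\rm Im}\,t|<\beta$. It grows at most linearly with $|t|$, because the density of $O$ is short-ranged, and
\begin{equation}
u'(0)=-\frac{2\pi iT}{n}\,(N,O).
\end{equation}
Since $O$ commutes with $w_0$, cyclicity of the trace gives $\langle V^\dagger(t)OV(0)\rangle=\langle OV(0)V^\dagger(t+i\beta)\rangle$. Together with $c_\kappa(-t-i\beta)=c_\kappa(t)$, this yields
\begin{equation}
\psi(\tau)=u(t+i\beta/2)-u(t-i\beta/2).
\label{psi}
\end{equation}
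Now integrate $u(z)(\pi T)^2/\sinh^2\pi Tz$ around the strip $|{\rm Im}\,z|<\beta/2$. The only pole is at $z=0$, with residue $u'(0)$, and on both edges $\sinh^2\pi Tz=-\cosh^2\tau$. The result is the sum rule
\begin{equation}
(N,O)=\frac{n}{4\pi}\int d\tau\,\frac{\psi(\tau)}{\cosh^2\tau}
=\frac{n}{4\pi}\int_y s_\kappa(y)\,s_{2-\kappa}(y)\,\chi(y).
\label{sum}
\end{equation}
In the second form I have used Parseval's theorem, for $\kappa<2$, and defined $\chi$ by
\begin{equation}
s_\kappa(y)\chi(y)=\int d\tau\,\frac{e^{iy\tau}\psi(\tau)}{\cosh^\kappa\tau}.
\end{equation}
As a check, $O=N$ gives $\psi=\chi=K_{\rm W}$ and $(N,N)=g_{\rm W}$.

In terms of the Fourier components of $V$ at frequency $\omega=\pi Ty$, this definition reads
\begin{equation}
\langle V_\omega^\dagger[O,V_{\omega'}]\rangle=\chi(y)\langle V_\omega^\dagger V_{\omega'}\rangle,\qquad
\langle V_\omega^\dagger V_{\omega'}\rangle\propto\delta(\omega-\omega')\,e^{\beta\omega/2}s_\kappa(y).
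\end{equation}
Thus $\chi$ is real, and for free fermions it is the usual linearized distribution function. In general $\chi$ does not determine the state, but it is enough to bound the dissipation. For a real function $\Psi$, introduce the test operator
\begin{equation}
Z=\sum_\sigma\int_{y_1}\int_{y_2}\Psi(y_1,y_2)\,V_{+,\omega_1}V_{-,\omega_2}B_{\sigma,-\omega_1-\omega_2}.
\end{equation}
The three factors are independent in the state $w_0$, and the exponentials $e^{\beta\omega/2}$ cancel because the frequencies add up to zero. With a common constant of proportionality,
\begin{equation}
\langle Z^\dagger Z\rangle\propto\iint P\Psi^2,\qquad
\langle Z^\dagger[\Phi,Y]\rangle\propto\iint P\Psi\,[\chi_+(y_1)+\chi_-(y_2)],
\label{overlap}
\end{equation}
where $P=s_\kappa(y_1)s_\kappa(y_2)s_b(y_1+y_2)$ and $\chi_\pm$ corresponds to $\Phi_\pm$. The Schwarz inequality then gives
\begin{equation}
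Q(\Phi,\Phi)\ge\frac{\rho_{\rm B}}{s_{2\Delta}(0)}\Big(\frac{n}{2\pi}\Big)^2\,
\frac{\big[\iint P\Psi\,(\chi_++\chi_-)\big]^2}{\iint P\Psi^2}.
\label{schwarz}
\end{equation}
The prefactor is fixed by the case $\Phi=J$, $\Psi=1$, in which equality holds, $\chi_++\chi_-=2\pi/n$, and $\iint P=s_{2\Delta}(0)$.

Suppose that $\Psi$ can be chosen so that
\begin{equation}
\int_{y_2}P\Psi=s_\kappa(y_1)s_{2-\kappa}(y_1),\qquad
\int_{y_1}P\Psi=s_\kappa(y_2)s_{2-\kappa}(y_2).
\label{marg}
\end{equation}
By the sum rule, the bracket in Eq.~(\ref{schwarz}) is then $4\pi I/n$ for every state. Hence
\begin{equation}
Q(\Phi,\Phi)\ge\frac{\rho_{\rm B}I^2}{A},\qquad A=\frac{s_{2\Delta}(0)}{4}\iint P\Psi^2 .
\label{Adef}
\end{equation}
Substitution into Eq.~(\ref{balance}) gives $R_{\rm W}\ge L\rho_{\rm B}/A$, which is the lower bound in Eq.~(\ref{main}). It remains to exhibit $\Psi$. From here on I write $K$ for $K_{\rm W}$.

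For spinless electrons, $s_0(y)=2\pi\delta(y)$ forces $y_2=-y_1$, and Eq.~(\ref{marg}) is solved by $\Psi=s_{2-K}(y_1)/s_K(y_1)$. Then $\iint P\Psi^2=s_{4-2K}(0)$, and the reflection formula for the gamma function gives
\begin{equation}
A=\frac{s_{2K}(0)\,s_{4-2K}(0)}{4}=\frac{\pi\eta\cot\pi\eta}{1-4\eta^2},\qquad\eta=1-K .
\label{A1}
\end{equation}
This equals $1$ at $K=1$, about $1.07$ at $K=0.7$, and $\pi^2/8$ at $K=1/2$. It diverges as $K\to0$, where the bound becomes weak.

For electrons with spin, take $\Psi=s_{2-K}(y_1+y_2)/s_b(y_1+y_2)$. The convolution of $s_{K/2}$ with $s_{2-K}$ is $s_{2-K/2}$, so Eq.~(\ref{marg}) holds, and
\begin{equation}
A=\frac{s_{K+b}(0)}{4}\int_y\frac{s_K(y)\,s_{2-K}^2(y)}{s_b(y)} .
\label{Ab}
\end{equation}
On the line $K+b=2$ one has $A=1$, and the two bounds determine $R$ exactly. For isotropic spin, $s_1(y)=\pi/\cosh(\pi y/2)$. The integral is then a limiting case of the de Branges--Wilson integral \cite{wilson},
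\begin{equation}
\int_{-\infty}^\infty dz\,\cosh\pi z\prod_{j=1}^3|\Gamma(a_j+iz)|^2
=\frac{\pi\prod_j\Gamma(a_j)\prod_{j<k}\Gamma(a_j+a_k)}{\Gamma(a_1+a_2+a_3)},
\end{equation}
with $z=y/2$, $a_1=a_2=1-K/2$, and $a_3=K/2$. After the duplication formula is used, Eq.~(\ref{Ab}) becomes
\begin{equation}
A=\frac{\sqrt\pi}{2^K(2-K)\,\Gamma\big(1+\frac K2\big)\,\Gamma\big(\frac{3-K}2\big)} .
\label{A2}
\end{equation}
This function equals $1$ both at $K=1$ and as $K\to0$. Its maximum in between, near $K=0.35$, is about $1.019$. At $K=0.7$ it is about $1.009$. For any repulsion, the disorder-induced resistance is thus fixed to better than 2\% at every $L/\ell_T$.

The two inequalities cannot be replaced by the Born equality, as one sees from the case of a short wire. For an operator $O$ of one chiral field, define $F$ by $Q(O,J)=(O,F)$. Equation~(\ref{overlap}) with $\Psi=1$ shows that
\begin{equation}
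(O,F)\propto\int_y s_\kappa s_{\kappa+b}\,\chi=\int d\tau\,\frac{\psi(\tau)}{\cosh^{2\Delta}\tau}.
\label{F}
\end{equation}
The exact consequence of Eq.~(\ref{force}) is
\begin{equation}
R_{\rm W}=L\rho_{\rm B}+\frac1I\int_0^L dx\,(F^\perp,\Phi^\perp_++\Phi^\perp_-),
\label{RF}
\end{equation}
and to first order in $D$, Eq.~(\ref{kin}) reduces to $\pm\partial_x\Phi_\pm^\perp=-IF^\perp$. An abrupt contact multiplies a normal-ordered component of degree $m$ in $\partial_t\phi$ by $\gamma^m$, where $\gamma=(K_{\rm L}-K)/(K_{\rm L}+K)$. Solving with this boundary condition, I find
\begin{equation}
R_{\rm W}=L\rho_{\rm B}-L^2\sum_{m=3,5,\dots}\frac{1+\gamma^m}{1-\gamma^m}\,\|F_m\|^2+O(L^3),
\label{second}
\end{equation}
where $F_m$ is the component of $F$ of degree $m$; the even components vanish by symmetry. The linear term reproduces the correction $-(ne^2/h)K_{\rm L}^2L/\ell_T$ to the conductance found in Ref.~\cite{maslov} (see \cite{sign}).

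To see that the quadratic term is present, take $O=\int dt:\!(\partial_t\phi_\pm)^3\!:$. Wick's theorem gives $u\propto\int d\tau'\,[\coth(\tau'-\tau)-\coth\tau']^3$, with the contour passing on the same side of both poles. The difference in Eq.~(\ref{psi}) is the residue at the moving pole, so that $\psi\propto\cosh^{-2}\tau-2/3$. Equation~(\ref{F}) then yields
\begin{equation}
(O,F)\propto s_{2\Delta}(0)\,\frac{\Delta-1}{2\Delta+1}.
\end{equation}
Thus $F_3\ne0$ whenever $\Delta\neq1$. Ohm's law with the Born resistivity therefore fails at second order. So does the independence of $R_{\rm W}$ from the leads, although Eq.~(\ref{main}) confines both effects to a narrow window.

The lower bound, in turn, is reached in a long spinless wire with weak interaction and $K_{\rm L}=1$. By Eqs.~(\ref{sum}) and (\ref{F}), $F^\perp$ is of first order in $\eta$. To obtain Eq.~(\ref{RF}) to order $\eta^2$, one may therefore take $Q$, $M$, and the contacts at $K=1$. At that point $F^\perp$, being a linear functional of $\chi$, is a fermion bilinear, and Eq.~(\ref{kin}) closes on bilinears. The problem becomes that of free fermions with the energy-dependent scattering rate $r(y)/\ell_T$, where $r\propto s_K/s_{2-K}$. (This is the familiar energy dependence induced by weak interaction \cite{matveev}.) With the weight $s_Ks_{2-K}/2$, the mean of $r$ is $1$ and the mean of $1/r$ is $A$. The variance of $r$ is then $A-1=(4-\pi^2/3)\eta^2$ to leading order. Averaging the transmission $1/(1+rL/\ell_T)$ gives
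\begin{equation}
\frac{e^2}{h}R=1+\frac{L}{\ell_T}\Big[1-\Big(4-\frac{\pi^2}{3}\Big)\eta^2\,\frac{L}{L+\ell_T}+O(\eta^3)\Big].
\end{equation}
This interpolates between the upper bound for $L\ll\ell_T$ and the lower bound for $L\gg\ell_T$. The constant in Eq.~(\ref{A1}) is therefore the best possible to order $\eta^2$.

For experiments, Eq.~(\ref{main}) means that $K_{\rm W}$ can be extracted from wires whose conductance is far below the quantized value. The exponent of $R-h/ne^2K_{\rm L}$, measured between temperatures $T_1$ and $T_2$, differs from $2\Delta-2$ by at most $\ln A/|\ln(T_2/T_1)|$. For electrons with spin at $K_{\rm W}=0.7$, this is about $0.004$ over one decade.

The limits of the result should be kept in mind. The bounds hold for any solution of the kinetic equation, but that equation was obtained order by order in $L/\ell_T$, and I have not proved convergence of the underlying expansion. It does not describe the regime $L_T\gtrsim L$, nor the localized regime $L_T\gtrsim\ell_T$. As in Ref.~\cite{maslov}, band curvature and the marginal spin coupling have been left out. So has $4k_F$ backscattering, which becomes important for electrons with spin when $K_{\rm W}<1/3$ \cite{safi}.

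\end{document}
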